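\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ev}{\mathrm{ev}}

\title{Wrong way functoriality for Lie groupoids fails\\ in every $C^*$-completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Thom isomorphism and the Gysin maps of topological K-theory
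do not extend to the $C^*$-algebras of general Lie groupoids, whichever
completion is used. The counterexample is a complex vb-groupoid whose base and
total space are Hausdorff deformation groupoids. For maximal algebras we also
disprove Connes' functoriality conjecture for leaf spaces, using real analytic
foliations. For reduced algebras we prove that the Thom isomorphism for
equivariant vector bundles is equivalent to the Baum--Connes conjecture with
coefficients for almost connected Lie groups.
\end{abstract}

\section{Introduction and motivation}

A K-oriented smooth map $f$ induces a Gysin map $f_!$ in K-theory, and the
formula $(g\circ f)_!=g_!\circ f_!$ contains the Atiyah--Singer index theorem.
Connes \cite{Co} conjectured that this functoriality extends to leaf spaces of
foliations, whose K-theory is that of their $C^*$-algebras. Connes and
Skandalis \cite{CS} treated maps from a manifold to a leaf space. Hilsum and
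Skandalis \cite{HS} constructed $f_!$ in general for maximal algebras. Their
construction passes through the bundle of transverse metrics, which brings
Kasparov's $\gamma$-element into the composition formula.

Carrillo Rouse and Karegar Baneh Kohal \cite{CK}, building on \cite{CW}, take
up the problem for Lie groupoids. They show that deformation to the normal
cone yields functorial Gysin maps in any theory having suitable Thom
isomorphisms for vb-groupoids, and they apply this to equivariant orbifold
K-theory. They leave open the expected Thom isomorphism
\[
K_*(C^*(G))\cong K_*(C^*(E))
\]
for a general oriented vb-groupoid $E\to G$ \cite[\S3.2]{CK}. It is known for
equivariant spin$^c$ vector bundles with an invariant metric \cite{LG}.

We answer both questions in the negative. In the first case, changing the
$C^*$-completion does not help. The idea is as follows. Let a torsion-free
group $\Gamma$ act on a closed manifold $Y$. Twisting by a flat bundle
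multiplies the index of a class coming from the assembly map by the rank of
that bundle. Property (T) can supply another class, whose index is the line of
constant functions, and which breaks this rule. After multiplying $Y$ by a
large linear representation of $\Gamma$, no such index remains. The
deformation groupoids of the two actions record these indices, and one is a
vb-groupoid over the other.

We now state the results. Groupoids are second countable, coefficient algebras
are separable, and $K_*=K_0\oplus K_1$. A \emph{completion} of a Lie groupoid
$G$ is any intermediate quotient
\[
C^*_{\max}(G)\longrightarrow C^*_\mu(G)\longrightarrow C^*_r(G).
\]
No functoriality in $G$ is required. A vb-groupoid is \emph{complex} if its
bundles are complex and its structure maps are complex linear. As in
\cite{HS}, an equivariant vector bundle of rank $r$ is \emph{K-oriented} if its
structure group is lifted equivariantly to
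$ML^c_r=\widetilde{GL}{}^+_r\times_{\{\pm1\}}U(1)$, where
$\widetilde{GL}{}^+_r$ is the spin double cover of $GL_r^+(\R)$. We call it
\emph{spin} if the lift is to $\widetilde{GL}{}^+_r$. No invariant metric is
assumed. For a family $G$ of groupoids over $\R$, we write $G_I$ for its part
over $I\subset\R$.

\begin{theorem}[No Gysin map in any completion]\label{A}
There are a Hausdorff Lie groupoid $G$, forming a smooth family over $\R$, and
a complex vb-groupoid $E\to G$ with the following properties. Over
$\R^*=\R\setminus\{0\}$ both groupoids are proper and the zero section is a
Morita equivalence. Moreover, for arbitrary completions $\mu$ and $\nu$:
\begin{enumerate}
\item There is no commutative square of group homomorphisms
\[
\xymatrix{
K_*(C^*(G_{\R^*}))\ar[r]^-{j^G}\ar[d]_-{T'}&K_*(C^*_\mu(G))\ar[d]^-{T}\\
K_*(C^*(E_{\R^*}))\ar[r]_-{j^E}&K_*(C^*_\nu(E))}
\]
with $T'$ injective, where $j^G$ and $j^E$ are the extensions by zero.
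\item The restriction $K_*(C^*_\mu(G_{[0,1]}))\to K_*(C^*(G_1))$ is onto, and
the restriction $K_*(C^*_\nu(E_{[0,1]}))\to K_*(C^*(E_1))$ is not. So there is
no Thom isomorphism compatible with restriction to closed saturated
subgroupoids.
\item The groups $K_*(C^*_r(G_{[0,1]}))$ and $K_*(C^*_r(E_{[0,1]}))$ are not
abstractly isomorphic.
\end{enumerate}
\end{theorem}

These groupoids are not \'etale. For maximal algebras, however, functoriality
already fails in the setting of Connes' conjecture.

\begin{theorem}[No functoriality for leaf spaces]\label{B}
There are leaf spaces $\cX$ and $\cY$ of real analytic foliations with
Hausdorff holonomy groupoids such that:
\begin{enumerate}
\item $\cX$ comes from a closed manifold, and $\cY\to\cX$ is a spin vector
bundle with a linear involution $\phi$ preserving the spin structure;
\item no injective homomorphism
$T:K_*(C^*_{\max}(\cX))\to K_*(C^*_{\max}(\cY))$ satisfies $\phi_*T=T$.
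\end{enumerate}
Hence one cannot assign homomorphisms $f_!$ of maximal K-theory to the
K-oriented maps of leaf spaces so that $(g\circ f)_!=g_!\circ f_!$ and
$f_!=f_*$ for canonically oriented diffeomorphisms.
\end{theorem}

The remaining case is that of reduced algebras and ordinary equivariant vector
bundles. It turns out to be a reformulation of a well-known problem.

\begin{theorem}[The Thom isomorphism and Baum--Connes]\label{C}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] For every Hausdorff Lie groupoid $G\rightrightarrows M$ and every
K-oriented equivariant vector bundle $U\to M$, there is a class in
$KK^G_*(C_0(M),C_0(U))$ which, for every $G$-algebra $A$, induces an
isomorphism
\[
K_*(A\rtimes_rG)\longrightarrow K_*((A\otimes_{C_0(M)}C_0(U))\rtimes_rG).
\]
\item[(ii)] The same holds with ``injection'' in place of ``isomorphism''.
\item[(iii)] Every almost connected Lie group satisfies the Baum--Connes
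conjecture with coefficients.
\end{enumerate}
Statement (ii) for $A=C_0(M)$ alone implies the Baum--Connes conjecture for all
closed subgroups of all the groups $GL_n(\R)$.
\end{theorem}

\subsection*{Applications, examples}

\begin{enumerate}
\item Choose a completion for each Lie groupoid. The resulting K-theory has no
functorial Gysin maps on any class of morphisms containing Morita
equivalences, open saturated inclusions and zero sections of complex
vb-groupoids, if open inclusions are to act by extension by zero. Indeed, the
zero section would give a square as in Theorem \ref{A}(1). This covers
completions modelled on the exotic crossed products of \cite{BGW}.
\item Compatibility with restriction is part of the definition of an
orientation in \cite[\S2.3]{CK}. By Theorem \ref{A}(2), in none of these
theories are all complex vb-groupoids orientable. The orbifold theorem of
\cite{CK}, which uses invariant metrics, is not affected.
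\item If $i$ is a zero section and $q$ is the bundle projection, the formula
$q_!\circ i_!=\mathrm{id}$ makes $i_!$ injective. So functoriality in reduced
K-theory, with Gysin maps induced by equivariant Kasparov classes, would imply
the Baum--Connes conjecture for $SL_n(\Z)$ for every $n$.
\item The Thom isomorphism does hold, for both the maximal and the reduced
algebra, for K-oriented bundles of rank at most $2$ and for complex bundles of
complex rank at most $3$ (Proposition \ref{small}).
\end{enumerate}

\begin{remark}
We do not decide statement (iii), which to our knowledge is open; see
\cite{GJV} for a survey. The recently announced counterexamples to the
Baum--Connes conjecture, such as \cite{OAI}, concern discrete groups.

Several ingredients come from earlier work. Kazhdan projections were used as
K-theoretic obstructions by Skandalis \cite{Sk} and by Higson, Lafforgue and
Skandalis \cite{HLS}, whose counterexamples are the model for our $G$. The
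projection in Proposition \ref{kazhdan} is a relative of the one studied by
Dru\c{t}u and Nowak on warped cones \cite{DN}. Induction on the dimension of
stabilizers is a method of Chabert, Echterhoff and Nest \cite{CEN}. The
implication (iii)$\Rightarrow$(i) follows ideas of \cite{Ka88,HS}. The main
new steps are Proposition \ref{exact}, which shows that passing to a
vb-groupoid can restore exactness, and the symmetry arguments of Section
\ref{sec3}.
\end{remark}

Section \ref{sec2} proves Theorem \ref{A}, and Section \ref{sec3} proves
Theorems \ref{B} and \ref{C}. Appendix \ref{appA} lists the facts
($\gamma$1)--($\gamma$6) about the $\gamma$-element that we use. Appendix
\ref{appB} describes the lattices.

\section{Deformation groupoids of group actions and their indices}\label{sec2}

Let $L=Sp(2,1)$, a closed subgroup of $SL_{12}(\R)$ through its action on
$\mathbb H^3=\R^{12}$. Lemma \ref{lattices} provides torsion-free cocompact
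lattices $\Gamma,\Lambda\subset L$ such that $\Gamma$ acts freely on the closed
manifold
\[
Y=L/\Lambda .
\]
The group $\Gamma$ has property (T) \cite{BHV}, and it is Gromov hyperbolic and
residually finite. Fix a surjection $\theta:\Gamma\to\Phi$ onto a finite group
of order at least $3$, and put
\[
R=K_0(\C\Phi)\cong\Z^k .
\]
Here $k\geq3$ is the number of conjugacy classes of $\Phi$.

Lafforgue \cite{La} proved the Baum--Connes conjecture with coefficients for
hyperbolic groups. By ($\gamma$3), the regular representation therefore induces
an isomorphism
\begin{equation}\label{laff}
\gamma K_*(A\rtimes_{\max}\Gamma)\xrightarrow{\ \cong\ }K_*(A\rtimes_r\Gamma)
\end{equation}
for every $\Gamma$-algebra $A$.

\subsection{The deformation groupoid of an action}

Let $\Gamma$ act freely on a manifold $M$, preserving a smooth positive
density. Let $\omega$ be the representation of $\Gamma$ on $L^2(M)$, and put
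$\cK=\cK(L^2(M))$. Following \cite[\S3.1]{CK}, replace the morphism
$M\rtimes\Gamma\to\Phi$ by the immersion
\[
M\rtimes\Gamma\longrightarrow (M\times M)\times\Phi,\qquad
(x,g)\longmapsto(x,g^{-1}x,\theta(g)).
\]
Its deformation to the normal cone is the Lie groupoid
\[
\cD(M)=(TM\rtimes\Gamma)\times\{0\}\ \sqcup\ (M\times M\times\Phi)\times\R^*
\ \rightrightarrows\ M\times\R .
\]
Connes' tangent groupoid $M^{\tan}$ is an open subgroupoid. Each $g\in\Gamma$
defines a global bisection, and the Hausdorff open sets $M^{\tan}\cdot g$ cover
$\cD(M)$. Since the action is free, two arrows with the same image in
$M\times M\times\Phi\times\R$ lie in a common set $M^{\tan}\cdot g$. Thus
$\cD(M)$ is Hausdorff.

\begin{lemma}\label{vb}
If $V$ is a finite-dimensional complex representation of $L$, then
$\cD(M\times V)\to\cD(M)$ is a complex vb-groupoid. Over $\R^*$ its zero
section is a Morita equivalence.
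\end{lemma}

\begin{proof}
An arrow above a given arrow of $M^{\tan}\cdot g$ with parameter $t$ is
described by a pair $(v,w)\in V\oplus V$. Its target and source have
$V$-components $v$ and $g^{-1}(v-tw)$. Different charts overlap only where
$t\neq0$, and there the changes of coordinates are complex linear. Over $\R^*$
the total groupoid is the product of $\cD(M)_{\R^*}$ with the pair groupoid of
$V$. This proves the last assertion. It also shows that the structure maps are
linear for $t\ne0$, hence for all $t$ by continuity.
\end{proof}

The algebra $\cT(M)=C^*(M^{\tan})$ is a continuous field over $\R$, with fibre
$C_0(T^*M)$ at $0$ and $\cK$ elsewhere. The bisections give unitary multipliers
$u_g$ of $C^*_{\max}(\cD(M))$, which implement the action of $\Gamma$ on
$\cT(M)$. Finite sums $\sum a_gu_g$ with $a_g\in\cT(M)$ are dense, and
\begin{equation}\label{fibre}
(au_g)_t=a_t\,\omega(g)\otimes\theta(g)\in\cK\otimes\C\Phi\qquad(t\neq0).
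\end{equation}

Every completion $B$ of $\cD(M)$ contains the ideal
$J=C_0(\R^*)\otimes\cK\otimes\C\Phi$. We have $K_0(J)=0$ and
$K_1(J)=R\oplus R$, so
\begin{equation}\label{kernel}
\ker\big(K_*(J)\to K_*(B)\big)
=\operatorname{im}\big(\partial_B:K_0(B/J)\to R\oplus R\big).
\end{equation}
This kernel is smallest for the maximal completion and largest for the reduced
one. For the maximal completion, $B/J=C_0(T^*M)\rtimes_{\max}\Gamma$. In that
case the two components of $\partial_B$ are, up to sign, the deformation
indices
\[
\ind_\pm=r_{\pm1}\circ r_0^{-1}:\
K_0(C_0(T^*M)\rtimes_{\max}\Gamma)\longrightarrow R .
\]
Here $r_t$ is the restriction from $[0,1]$ or $[-1,0]$ to the fibre at $t$.

\subsection{Indices coming from the assembly map}

\begin{lemma}\label{top}
If $y\in\gamma K_0(C_0(T^*M)\rtimes_{\max}\Gamma)$, then $\ind_\pm(y)$ is a
multiple of $[1]\in R$.
\end{lemma}

\begin{proof}
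The formula $xu_g\mapsto x\,\omega(g)\otimes g$ identifies
$\cK\rtimes_{\max}\Gamma$ with $\cK\otimes C^*_{\max}(\Gamma)$. Consider the
natural map $\cT(M)\rtimes_{\max}\Gamma\to C^*_{\max}(\cD(M))$. It is the
identity at $t=0$, and by \eqref{fibre} it is $\mathrm{id}\otimes\theta$ at
$t\neq0$. Hence $\ind_\pm=\theta_*\circ\alpha_\pm$, where
\[
\alpha_\pm:K_0(C_0(T^*M)\rtimes_{\max}\Gamma)\to K_0(C^*_{\max}(\Gamma))
\]
is the deformation index of $\cT(M)\rtimes_{\max}\Gamma$. This map is composed
of the inverse of an equivariant evaluation, another such evaluation, and an
equivariant Morita equivalence. So it commutes with $\gamma$.

As $\Gamma$ is torsion-free, ($\gamma$3) shows that $\alpha_\pm(y)$ is the
assembly image of some $z\in K_0(B\Gamma)$. Its rank in a representation $\pi$
of $\Phi$ is the pairing of $z$ with the flat bundle defined by
$\pi\circ\theta$. That bundle has rational Chern character $\dim\pi$, so the
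rank is $\langle z,1\rangle\dim\pi$. Thus
$\ind_\pm(y)=\langle z,1\rangle[1]$.
\end{proof}

\subsection{Indices coming from property (T)}

Put $G=\cD(Y)$. Let $e\in\cK(L^2(Y))$ be the projection onto the constants.

\begin{proposition}\label{kazhdan}
There is a $*$-homomorphism $\kappa:\C\Phi\to C^*_{\max}(G_{[-1,1]})$ with
$\kappa(x)_t=e\otimes x$ for all $t\neq0$. Its image in $C^*_r(G_0)$ is zero.
\end{proposition}

\begin{proof}
Let $\Gamma_0=\ker\theta$, and let $p\in C^*_{\max}(\Gamma)$ be the Kazhdan
projection of $\Gamma_0$. In each unitary representation of $\Gamma$ it
projects onto the $\Gamma_0$-fixed vectors. It is central, and
$p\,C^*_{\max}(\Gamma)\cong\C\Phi$. The unitaries $u_g$ therefore define a
homomorphism $\kappa$ from $\C\Phi$ to the multipliers of
$C^*_{\max}(G_{[-1,1]})$, with $\kappa(1)=p$.

By Moore's ergodicity theorem \cite{Zi}, $\Gamma_0$ is ergodic on $Y$. Hence
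$\kappa(x)_t=e\otimes x$ for $t\neq0$. The projection $p$ vanishes in the
regular representations of $G_0$, because $\Gamma_0$ is infinite. It remains to
show that the multiplier $p$ belongs to the algebra.

Let $\mathfrak l$ be the Lie algebra of $L$. Choose
$\varphi\in C_c^\infty(\mathfrak l)$ with small support and integral $1$, and
set
\[
(a_t\psi)(y)=\int_{\mathfrak l}\varphi(X)\,\psi(\exp(-tX)y)\,dX
\qquad(0<|t|\leq1).
\]
The map $(y,X,t)\mapsto(y,\exp(-tX)y,t)$ extends across $t=0$ to a
parametrization of an open set of $Y^{\tan}$. So the $a_t$ define an element
$a$ of $\cT(Y)$ over $[-1,1]$. On $T^*Y=Y\times\mathfrak l^*$ its symbol is
$a_0(y,\xi)=\widehat\varphi(\xi)$. We claim that $ap=p$. This can be checked on
each fibre. For $t\neq0$ it says that $a_t$ fixes the constants, which is
clear.

For $t=0$ we first show that a finite $\Gamma_0$-invariant measure $m$ on
$\mathfrak l^*$ is supported at $0$. Take $g\neq1$ in $\Gamma_0$. By Lemma
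\ref{lattices}, $\mathrm{Ad}^*(g)$ has an eigenvalue off the unit circle. Its
recurrent points thus lie in a proper subspace. By Poincar\'e recurrence, the
support of $m$ spans a proper subspace. This subspace is $\Gamma_0$-invariant,
hence $L$-invariant by the Borel density theorem \cite{Zi}. It is zero because
$\mathfrak l$ is simple.

Now let $\psi$ be a $\Gamma_0$-fixed vector in a nondegenerate representation
of $C_0(T^*Y)\rtimes_{\max}\Gamma$. Its spectral measure on
$Y\times\mathfrak l^*$ is finite and $\Gamma_0$-invariant. It is therefore
supported on the zero section, where $a_0=1$. So $a_0\psi=\psi$. This proves
that $p=ap\in C^*_{\max}(G_{[-1,1]})$.
\end{proof}

\subsection{Restoring exactness with a linear representation}

Let $V$ be the space of real $12\times36$ matrices, with $L$ acting by left
multiplication. It is a complex representation, since $L$ commutes with right
multiplication by $i$ on $\mathbb H^3$. Put
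\[
M=Y\times V,\qquad E=\cD(M).
\]
By Lemma \ref{vb}, $E\to G$ is a complex vb-groupoid.

\begin{proposition}\label{exact}
The sequence $0\to J\to C^*_r(E)\to C_0(T^*M)\rtimes_r\Gamma\to0$ is exact.
\end{proposition}

\begin{proof}
The algebra $Q=C^*_r(E)/J$ lies between the maximal and reduced crossed
products of $C_0(T^*M)$ by $\Gamma$. Its norm is
\begin{equation}\label{Qnorm}
\|b\|_Q=\max\Big(\|b_0\|_r,\ \limsup_{t\to0,\ t\neq0}\|b_t\|\Big).
\end{equation}
It suffices to show that every irreducible representation $\rho$ of $Q$ factors
through the reduced crossed product.

\emph{Step 1: splitting off a regular representation.} Identify $V^*$ with
$12\times36$ matrices by the trace pairing. To $(v,\xi)\in V\times V^*$
associate the subspace of $\R^{36}$ spanned by the $24$ rows of $v$ and $\xi$.
This gives a $\Gamma$-invariant Borel map from $T^*M$ to a finite union of
Grassmannians. Since $\rho$ is irreducible, the spectral projection of each
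invariant Borel set is $0$ or $1$. The map is therefore almost everywhere
constant. Choose a $24$-dimensional subspace $W\subset\R^{36}$ containing its
value.

Write $V=V'\oplus V''$, where the matrices in $V'$ have rows in $W$ and those
in $V''$ have rows in $W^\perp$. Put $M'=Y\times V'$. Then $\rho$ is supported
on the closed invariant set
\[
T^*M'\times\{0\}\subset T^*M'\times T^*V''.
\]
So it comes from a representation $\rho'$ of $C_0(T^*M')\rtimes_{\max}\Gamma$.

The space $V''$ is a copy of the $12\times12$ matrices. The group $\Gamma$
preserves Lebesgue measure on it, and acts freely and properly on the conull
set of invertible matrices. Hence its representation $\omega''$ on $L^2(V'')$
is a multiple of the regular representation $\lambda$.

\emph{Step 2: a norm estimate.} Fix $c\in\cT(V'')$ with $c_0(0)=1$. For a
finite sum $b'=\sum a_gu_g$ with $a_g\in\cT(M')$, put
\[
b=\sum(a_g\boxtimes c)u_g,\qquad
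\beta=\sum a_gu_g\otimes\lambda(g)\in
C^*_{\max}(\cD(M'))\otimes_{\min}C^*_r(\Gamma).
\]
Here $a_g\boxtimes c\in\cT(M)$ is the fibrewise tensor product. Then
$\rho(b)=\rho'(b'_0)$ and $\|b_0\|_r\leq\|c\|\,\|b_0'\|_r$. For $t\neq0$,
formula \eqref{fibre} gives
\[
b_t=(1\otimes c_t)\sum(a_gu_g)_t\otimes\omega''(g).
\]
By Step 1, $\|b_t\|\leq\|c\|\,\|\beta_t\|$.

Let $J'$ be the ideal of $C^*_{\max}(\cD(M'))$ over $\R^*$. The algebra
$C^*_r(\Gamma)$ is exact \cite{KW}. So the norm of $\beta$ modulo
$J'\otimes C^*_r(\Gamma)$ is the norm of $\beta_0$ in
\[
(C_0(T^*M')\rtimes_{\max}\Gamma)\otimes_{\min}C^*_r(\Gamma).
\]
By Fell absorption this norm is $\|b_0'\|_r$. Elements of
$J'\otimes C^*_r(\Gamma)$ tend to zero as $t\to0$, so
$\limsup\|\beta_t\|\leq\|b'_0\|_r$. Now \eqref{Qnorm} gives
\[
\|\rho'(b'_0)\|\leq\|b\|_Q\leq\|c\|\,\|b'_0\|_r .
\]
The elements $b'_0$ exhaust $C_c(\Gamma,C_0(T^*M'))$. Hence $\rho'$ factors
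through $C_0(T^*M')\rtimes_r\Gamma$, which is a quotient of
$C_0(T^*M)\rtimes_r\Gamma$.
\end{proof}

\subsection{Failure of pushforward functoriality}

\begin{proof}[Proof of Theorem \ref{A}]
Take $E\to G$ as above. The assertions over $\R^*$ follow from the definitions
and Lemma \ref{vb}.

(1) By Proposition \ref{kazhdan}, the index $\ind_+$ of $G$ maps onto $R$. By
\eqref{kernel}, $\ker j^G$ has rank at least $k\geq3$ for the maximal
completion, hence for every completion.

By Proposition \ref{exact} and \eqref{laff}, every class in $K_0(C^*_r(E)/J)$
comes from $\gamma K_0(C_0(T^*M)\rtimes_{\max}\Gamma)$. Naturality of the
boundary map and Lemma \ref{top} give
\[
\ker j^E\subset\Z[1]\oplus\Z[1]
\]
for the reduced completion, hence for every completion. In a commutative
square, $T'$ would map $\ker j^G$ into $\ker j^E$. Comparing ranks, $T'$ cannot
be injective.

(2) For $G_{[0,1]}$ the map $\kappa_*$ is a right inverse of $r_1$, in any
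completion. For $E_{[0,1]}$ it suffices to treat the reduced completion, through
which $r_1$ factors. The algebra $C^*_r(E_{[0,1]})/C^*(E_{(0,1]})$ is a quotient
of $C^*_r(E)/J$ and maps onto $C^*_r(E_0)$. By Proposition \ref{exact} it equals
$C^*_r(E_0)$. The ideal $C^*(E_{(0,1]})$ is contractible, so
\begin{equation}\label{rzero}
r_0:K_*(C^*_r(E_{[0,1]}))\xrightarrow{\ \cong\ }K_*(C^*_r(E_0)).
\end{equation}
By \eqref{laff} and Lemma \ref{top}, the image of $r_1$ lies in
$\Z[1]\neq R$.

(3) The representation $T^*V$ of $L$ is complex. So \eqref{laff} and
($\gamma$2) give
\[
K_*(C^*_r(E_0))\cong K_*(C^*_r(G_0)).
\]
By ($\gamma$6) this group has finite rank $n$, and by \eqref{rzero} so does
$K_*(C^*_r(E_{[0,1]}))$. The map
$r_0:K_*(C^*_r(G_{[0,1]}))\to K_*(C^*_r(G_0))$ is onto, by \eqref{laff} and
because its maximal version is bijective. By Proposition \ref{kazhdan} its
kernel contains $\kappa_*(R)\cong\Z^k$. So $K_*(C^*_r(G_{[0,1]}))$ has rank at
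least $n+k$.
\end{proof}

\begin{remark}
The boundary of $[0,1]$ plays no role in (2). Both families are constant over
$\R^*$, so they extend to the circle $\R\cup\{\infty\}$, and so does $\kappa$.
Assertion (2) then holds over the circle.
\end{remark}

\section{Equivariant vector bundles, applications}\label{sec3}

In this section $\rtimes$ denotes either the maximal or the reduced crossed
product. For a closed subgroup $\Gamma$ of an almost connected Lie group and a
$\Gamma$-algebra $A$, put
\[
\Ob^\Gamma(A)=(1-\gamma)K_*(A\rtimes\Gamma).
\]
By ($\gamma$3) this group vanishes exactly when the assembly map is bijective.
Let $C_2=\{\pm1\}$, and let $\sigma$ be its real sign representation.

\subsection{Two observations on linear actions}

\begin{lemma}\label{spin}
The homomorphism
\[
GL^+_{4m}(\R)\times C_2\to GL^+_{8m}(\R),\qquad
(g,\epsilon)\mapsto\mathrm{diag}(g,\epsilon g),
\]
lifts to $\widetilde{GL}{}^+_{8m}$.
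\end{lemma}

\begin{proof}
The map $g\mapsto\mathrm{diag}(g,g)$ is zero on fundamental groups, so it
lifts. The matrix $\mathrm{diag}(1,-1)$ lifts to a product $z$ of $4m$
orthonormal vectors in the Clifford algebra, and $z^2=1$. The commutator of $z$
with the lift of $g$ lies in $\{\pm1\}$ and is continuous in $g$. Hence it is
trivial.
\end{proof}

\begin{lemma}\label{three}
Let $S$ be $SL_3(\R)$ or its double cover, acting on $V=\R^3$, or let
$S=GL_3(\C)$, acting on $V=\C^3$. For every closed subgroup $\Gamma\subset S$
and every $\Gamma$-algebra $A$, evaluation at the origin gives an isomorphism
\[
\Ob^\Gamma(A\otimes C_0(V))\cong\Ob^\Gamma(A).
\]
\end{lemma}

\begin{proof}
We have $V\setminus\{0\}=S/P$. The stabilizer $P$ maps onto $SO_0(2,1)$ or
$SO_0(3,1)$ with amenable kernel. So $\gamma_P=1$ by ($\gamma$1). By
($\gamma$4), $\gamma_S$ acts as the identity on $C_0(V\setminus\{0\})$ in
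$KK^S$. Hence $\Ob^\Gamma(A\otimes C_0(V\setminus\{0\}))=0$, and ($\gamma$5)
finishes the proof.
\end{proof}

\subsection{Wrong way functoriality for leaf spaces}

Let $SL_3(\R)$ act on
\[
U=(\R^3\oplus\R)\oplus(\R^3\oplus\R),
\]
trivially on the two lines. Let $\phi$ be the involution equal to $1$ on the
first bracket and $-1$ on the second. By Lemma \ref{spin}, $U$ has an
equivariant spin structure preserved by $\phi$.

\begin{proposition}\label{parity}
Let $\Gamma$ be a torsion-free cocompact lattice in $SL_3(\R)$ acting on a
closed manifold $Z$. Suppose there is an injective homomorphism
\[
T:K_*(C(Z)\rtimes\Gamma)\to K_*(C_0(Z\times U)\rtimes\Gamma)
\]
with $\phi_*T=T$. Then $\Ob^\Gamma(C(Z))$ is a torsion group.
\end{proposition}

\begin{proof}
Two applications of Lemma \ref{three} give a $\phi$-equivariant isomorphism
\[
\Ob^\Gamma(C_0(Z\times U))\cong\Ob^\Gamma(C_0(Z\times\R^2)).
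\]
On $\R^2$ the group $\Gamma$ acts trivially and $\phi$ is a reflection. So
$\phi_*=-1$ on this group.

By ($\gamma$2) and ($\gamma$6), the $\gamma$-parts of the source and the target
of $T$ have the same finite rank $n$. Since $\phi_*$ commutes with $\gamma$,
the $\phi_*$-fixed subgroup of the target has rank at most $n$. Thus the source
of $T$ has rank at most $n$, and $\Ob^\Gamma(C(Z))$ has rank zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $\Gamma\subset SL_3(\R)$ as in Lemma \ref{sl3}. Through its embedding in
$SU(3)$ it acts analytically on $Z=\C P^2$. The action is faithful because
$\Gamma$ is torsion-free. So no nontrivial element fixes an open set pointwise.

Let $X=SL_3(\R)/SO(3)$. Foliate $(X\times Z)/\Gamma$ and
$(X\times Z\times U)/\Gamma$ by the images of the copies of $X$. The first
manifold is closed. The holonomy groupoids are Hausdorff and Morita equivalent
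to $Z\rtimes\Gamma$ and $(Z\times U)\rtimes\Gamma$. Let $\cX$ and $\cY$ be the
leaf spaces. Then (1) holds.

Let $p$ be the Kazhdan projection of $\Gamma$. The trivial representation shows
that $[p]$ has infinite order in $K_0(C^*_{\max}(\Gamma))$. The Dolbeault
operator of $\C P^2$ has the trivial representation as its $SU(3)$-index. Its
class is therefore a left inverse of the unit map $\C\to C(Z)$ in $KK^\Gamma$.
So $[p]$ also has infinite order in $K_0(C(Z)\rtimes_{\max}\Gamma)$.

Since $p$ vanishes in the reduced crossed product, ($\gamma$3) gives
$\gamma[p]=0$. Thus $\Ob^\Gamma(C(Z))$ is not torsion for the maximal crossed
product. Proposition \ref{parity} now gives (2).

Finally, use the spin structure to K-orient the zero section $i:\cX\to\cY$ and
the projection $q:\cY\to\cX$. As K-oriented maps, they satisfy
$q\circ i=\mathrm{id}$ and $\phi\circ i=i$. Functoriality would make $T=i_!$
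injective with $\phi_*T=T$, contrary to (2).
\end{proof}

\subsection{The Thom isomorphism and the Baum--Connes conjecture}

We now replace $SL_3(\R)$ by an arbitrary semialgebraic subgroup
$H\subset GL_n(\R)$. Such a subgroup is closed and almost connected. The next
lemma takes the place of Lemma \ref{three}; compare \cite{CEN}.

\begin{lemma}[Localization]\label{loc}
Let $H$ act continuously and semialgebraically on a locally closed
semialgebraic set $Z\subset\R^d$. Let $A$ be an $H$-algebra such that
$\Ob^{H_z}(A)=0$ for every stabilizer $H_z$. Then $\Ob^H(A\otimes C_0(Z))=0$.
\end{lemma}

\begin{proof}
For a locally closed invariant set $W$, write $O(W)=\Ob^H(A\otimes C_0(W))$. By
($\gamma$4), $O$ vanishes on locally closed orbits.

We first claim the following. If $f:W\to\R^d$ is continuous and invariant, and
$O$ vanishes on every fibre of $f$, then $O(W)=0$. Treating one coordinate at a
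time, we may assume that $f$ takes values in $[0,1]$. Let $x\in O(W)$ and
$c\in[0,1]$. Exactness of the crossed product and continuity of K-theory give
\[
\varinjlim O(f^{-1}(I))=O(f^{-1}(c))=0,
\]
where $I$ runs through the closed interval neighbourhoods of $c$. So we can
subdivide $[0,1]$ into finitely many closed intervals $I_j$ over each of which
$x$ vanishes. Since $O$ vanishes over their endpoints, ($\gamma$5) shows that
$O(W)\to\bigoplus_jO(f^{-1}(I_j))$ is bijective. Hence $x=0$, proving the
claim.

Now we use induction on $\dim Z$. The orbit relation is semialgebraic. By
definable choice \cite[Ch.~6]{vdD}, there is a semialgebraic map $f:Z\to Z$
whose nonempty fibres are the orbits. Let $Z^\circ$ be the largest open subset
of $Z$ on which $f$ is continuous. It is semialgebraic, and it is invariant
because $f$ is. By cell decomposition, $\dim(Z\setminus Z^\circ)<\dim Z$. The
claim gives $O(Z^\circ)=0$, and the inductive hypothesis gives
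$O(Z\setminus Z^\circ)=0$. By ($\gamma$5), $O(Z)=0$.
\end{proof}

\begin{lemma}\label{odd}
Suppose the identity component $H^0$ is not solvable. Then $H\times C_2$ has a
semialgebraic spin representation $U$ whose $H^0$-fixed subspace is
$D\oplus\sigma$, where $D$ is a line on which $C_2$ acts trivially.
\end{lemma}

\begin{proof}
Let $\mathfrak s\neq0$ be the quotient of the Lie algebra of $H$ by its
radical. Let $m\geq1$ be the number of positive roots of $\mathfrak s_\C$. In
$\Lambda^m\mathfrak s_\C$, take the span of the lines $\Lambda^m\mathfrak n$,
where $\mathfrak n$ runs through the nilradicals of the Borel subalgebras. This
is the irreducible module whose highest weight is the sum of the positive
roots. By Weyl's formula its dimension is $3^m$.

The span is stable under complex conjugation and under all automorphisms of
$\mathfrak s$. Its real points thus form a semialgebraic representation of $H$
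with no nonzero $H^0$-fixed vector. Taking one or three copies, we get such a
representation $V$ with $\dim V\equiv3\pmod4$.

Let $D=\det V$. The group $H$ acts through $\mathrm{Aut}(\mathfrak s)$, whose
identity component is perfect and of finite index. So $H$ acts on $D$ by signs,
and $H^0$ acts trivially. The representation $V'=V\oplus D$ is oriented and has
dimension divisible by $4$. By Lemma \ref{spin},
\[
U=V'\oplus(V'\otimes D\otimes\sigma)
\]
is spin. Its $H^0$-fixed subspace is $D\oplus\sigma$.
\end{proof}

\begin{proposition}\label{key}
Let $A$ be a $GL_n(\R)$-algebra, and let $C_2$ act trivially on it. Suppose
that for every semialgebraic subgroup $H\subset GL_n(\R)$ and every spin
representation $U$ of $H\times C_2$, some class
\[
\tau\in KK_*^{H\times C_2}(A,A\otimes C_0(U))
\]
induces an injection on the K-theory of the crossed products by $H\times C_2$.
Then $\Ob^H(A)=0$ for all such $H$.
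\end{proposition}

\begin{proof}
We use induction on $\dim H$. If $H^0$ is solvable, then $H$ is amenable and
$\gamma_H=1$. Otherwise put $H'=H\times C_2$, take $U$ from Lemma \ref{odd},
and put $U_0=D\oplus\sigma$.

Let $u\in U\setminus U_0$. The projection $H_1$ of its stabilizer $H'_u$ to $H$
is semialgebraic, and $\dim H_1<\dim H$. Either $H'_u=H_1\times C_2$, or $H'_u$
projects isomorphically onto $H_1$. So $\Ob^{H'_u}(A)$ is a sum of one or two
copies of $\Ob^{H_1}(A)$, which is zero by induction. By Lemma \ref{loc} and
($\gamma$5), restriction from $U$ to $U_0$ is bijective on $\Ob^{H'}$.
Composing it with $\tau$, we obtain an injection
\begin{equation}\label{inj}
\Ob^{H'}(A)\longrightarrow\Ob^{H'}(A\otimes C_0(U_0)).
\end{equation}

This injection is induced by an equivariant Kasparov class. So it commutes with
the class $s\in KK^{H'}(\C,\C)$ of the sign character of $C_2$. On crossed
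products, $s$ acts by the dual automorphism. We compute it on both sides.

The source of \eqref{inj} is $\Ob^H(A)\oplus\Ob^H(A)$, and $s$ exchanges the two
summands. For the target we have
\[
(A\otimes C_0(U_0))\rtimes H'=
\big((A\otimes C_0(D))\rtimes H\big)\otimes\big(C_0(\R)\rtimes C_2\big),
\]
and the dual automorphism acts on the second factor only. That factor is the
algebra of functions in $C_0([0,\infty),M_2(\C))$ which are diagonal at $0$. It
is of type I, with $K_0=\Z$ and $K_1=0$. By the K\"unneth theorem, $s$ acts on
the target as a scalar $\pm1$.

Since \eqref{inj} is injective, the exchange of the two summands is a scalar
too. This forces $\Ob^H(A)=0$.
\end{proof}

We also need the standard passage from structure groups to groupoids
\cite{LG}. Let $U\to M$ be associated with a $G$-equivariant principal
$S$-bundle $P$ and a representation $V$ of $S$. The groupoid
$P\rtimes(G\times S)$ is Morita equivalent to $G$ and maps to $S$. Pullback
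therefore sends $\tau\in KK^S_*(\C,C_0(V))$ to a class
$\tau_U\in KK^G_*(C_0(M),C_0(U))$.

For a $G$-algebra $A$, form the $S$-algebra
$B=(A\otimes_{C_0(M)}C_0(P))\rtimes G$. Taking crossed products in stages gives
Morita equivalences
\begin{equation}\label{stages}
A\rtimes G\sim B\rtimes S,\qquad
(A\otimes_{C_0(M)}C_0(U))\rtimes G\sim(B\otimes C_0(V))\rtimes S .
\end{equation}
They identify the maps induced by $\tau_U$ and by $\tau$. The same applies to
classes in $KK_*^S(C_0(V),\C)$.

\begin{proof}[Proof of Theorem \ref{C}]
Clearly (i) implies (ii).

Assume (iii). Take $S=ML^c_r$, $V=\R^r$, and the class $\tau$ of ($\gamma$2).
By (iii) and ($\gamma$3), $\gamma$ acts as the identity on the K-theory of every
reduced crossed product by $S$. So $\tau$ induces isomorphisms, and
\eqref{stages} gives (i).

Assume (ii), and apply it to the groups $H\times C_2$. Proposition \ref{key}
gives the Baum--Connes conjecture with coefficients for $GL_n(\R)$. This
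property passes to closed subgroups \cite{CE}. It also passes from $S/N$ to $S$
when $N$ is a closed amenable normal subgroup \cite{CEO,HK}. An almost
connected Lie group acts on the semisimple quotient of its Lie algebra with
amenable kernel and closed image. This proves (iii).

For the last assertion, let $\Gamma\subset GL_n(\R)$ be closed and put
$Z=GL_n(\R)/\Gamma$. Apply (ii), with trivial coefficients, to the groupoids
$Z\rtimes(H\times C_2)$ and the bundles $Z\times U$. Forgetting the
$C_0(Z)$-linearity gives the hypothesis of Proposition \ref{key} for
$A=C_0(Z)$. By ($\gamma$4),
\[
\Ob^\Gamma(\C)=\Ob^{GL_n(\R)}(C_0(Z))=0 .\qedhere
\]
\end{proof}

\subsection{Bundles of small rank}

\begin{proposition}\label{small}
Let $U\to M$ be an equivariant vector bundle over a Hausdorff Lie groupoid $G$.
Suppose that $U$ is K-oriented of rank at most $2$, or complex of complex rank
at most $3$. Then some class in $KK^G_*(C_0(U),C_0(M))$ induces isomorphisms in
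both maximal and reduced K-theory, with arbitrary coefficients.

For $\R^3$ and the double cover $S$ of $SL_3(\R)$, no class in
$KK^S_3(C_0(\R^3),\C)$ induces an isomorphism in maximal K-theory.
\end{proposition}

\begin{proof}
By \eqref{stages} it suffices to treat the structure groups. For $ML^c_r$ and
$GL_r(\C)$ with $r\leq2$ we have $\gamma=1$ by ($\gamma$1). So the class
$\tau'$ of ($\gamma$2) works. For $GL_3(\C)$ use $\tau'+(1-\gamma)[\ev_0]$. The
first summand is bijective on the $\gamma$-part. The second is bijective on its
complement by Lemma \ref{three}.

Suppose $\alpha\in KK^S_3(C_0(\R^3),\C)$ induces an isomorphism in maximal
K-theory. By Lemma \ref{three}, the exterior square $\alpha\otimes\alpha$ is
then injective on
\[
\Ob^S(C_0(\R^3\times\R^3))\cong\Ob^S(\C).
\]
The flip of the two factors fixes the origin, so it acts trivially on this
group. It changes the sign of $\alpha\otimes\alpha$, because $\alpha$ is odd.
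Hence $2\,\Ob^S(\C)=0$. But the Kazhdan projection of $S$ defines an element of
infinite order in $\Ob^S(\C)$, a contradiction.
\end{proof}

\appendix

\section{Kasparov's $\gamma$-element}\label{appA}

Let $S$ be an almost connected Lie group with maximal compact subgroup $K$. Let
$\Gamma\subset S$ be closed, and let $A$ be a $\Gamma$-algebra. The ring
$KK^S(\C,\C)$ acts on $K_*(A\rtimes\Gamma)$ by exterior product and descent,
for both crossed products. This action commutes with the maps induced by
$KK^\Gamma$ and with the passage from maximal to reduced crossed products. We
use the following known facts about the idempotent
$\gamma=\gamma_S\in KK^S(\C,\C)$.

\begin{enumerate}
\item[($\gamma$1)] If $f:S'\to S$ is a homomorphism of almost connected Lie
groups with amenable kernel and closed image, then $f^*\gamma_S=\gamma_{S'}$
\cite[\S5]{Ka88}. In particular $\gamma=1$ for amenable groups. Also $\gamma=1$
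for $SO_0(n,1)$ \cite{Ka84}.

\item[($\gamma$2)] Restriction $\gamma KK^S(B,B')\to KK^K(B,B')$ is bijective
for all $S$-algebras $B,B'$ \cite[\S5]{Ka88}. So for a K-oriented representation
$V$ of $S$, the $K$-equivariant Bott class and its inverse lift to classes
\[
\tau\in\gamma KK^S_*(\C,C_0(V)),\qquad\tau'\in\gamma KK^S_*(C_0(V),\C).
\]
They induce mutually inverse isomorphisms between $\gamma K_*(A\rtimes\Gamma)$
and $\gamma K_*((A\otimes C_0(V))\rtimes\Gamma)$.

\item[($\gamma$3)] The maximal and reduced assembly maps of $\Gamma$ with
coefficients in $A$ are injective, with image $\gamma K_*(A\rtimes\Gamma)$
\cite{Ka88,CE}. In particular the regular representation is bijective on the
$\gamma$-parts.

\item[($\gamma$4)] For $x\in KK^S(\C,\C)$ one has
$1_{C_0(S/\Gamma)}\otimes x=\mathrm{Ind}_\Gamma^S\mathrm{Res}^S_\Gamma\,x$. For
an $S$-algebra $B$, Green's imprimitivity isomorphism
\[
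K_*((B\otimes C_0(S/\Gamma))\rtimes S)\cong K_*(B\rtimes\Gamma)
\]
is $KK^S(\C,\C)$-linear \cite[\S3]{Ka88}.

\item[($\gamma$5)] Both crossed products by $\Gamma$ are exact; see \cite{KW}
for the reduced one. The six-term sequence of an equivariant extension commutes
with $\gamma$. Indeed, its boundary map is built from the equivariant
inclusions of the suspended quotient and of the ideal into the mapping cone.
So the groups $\Ob^\Gamma$ have six-term exact sequences.

\item[($\gamma$6)] If $\Gamma$ is a torsion-free cocompact lattice and $K_*(A)$
is finitely generated, then so is $\gamma K_*(A\rtimes\Gamma)$. This follows
from ($\gamma$3) by induction over the cells of the closed manifold
$\Gamma\backslash S/K$.
\end{enumerate}

\section{The lattices used in this paper}\label{appB}

We use two standard facts \cite{WM}. First, suppose a semisimple group over a
real quadratic field is compact at one real place. Then its integral points
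form a cocompact lattice at the other place. Second, this lattice has a
torsion-free subgroup of finite index.

\begin{lemma}\label{lattices}
There are torsion-free cocompact lattices $\Gamma,\Lambda$ in $L=Sp(2,1)$ such
that $\Gamma$ acts freely on $L/\Lambda$. For $g\neq1$ in $\Gamma$, the operator
$\mathrm{Ad}(g)$ has an eigenvalue off the unit circle.
\end{lemma}

\begin{proof}
For $d=2,3$, consider the invertible $3\times3$ matrices over
$\Z[\sqrt d][i,j,k]\subset\mathbb H$ which preserve the form
\[
|x_1|^2+|x_2|^2-\sqrt d\,|x_3|^2 .
\]
The Galois conjugate form is definite. After rescaling $x_3$, these groups are
therefore cocompact lattices in $L$. Let $\Gamma$ and $\Lambda$ be torsion-free
subgroups of finite index, for $d=2$ and $d=3$ respectively.

View $g\in\Gamma$ as a real $12\times12$ matrix. Its Galois conjugate lies in a
compact group, so $g$ is diagonalizable over $\C$. Suppose $g$ fixes a point of
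$L/\Lambda$. Then it is conjugate to an element of $\Lambda$. So its
characteristic polynomial has coefficients in $\Z[\sqrt2]\cap\Z[\sqrt3]=\Z$.
This polynomial equals its Galois conjugate, so its roots have modulus one. By
Kronecker's theorem $g$ has finite order, and hence $g=1$.

If $g\neq1$, then $g$ generates an unbounded subgroup of $L$. So does
$\mathrm{Ad}(g)$, because $L$ has finite centre. As $\mathrm{Ad}(g)$ is
diagonalizable, it has an eigenvalue off the unit circle.
\end{proof}

\begin{lemma}\label{sl3}
There is a torsion-free cocompact lattice in $SL_3(\R)$ which embeds, as an
abstract group, in $SU(3)$.
\end{lemma}

\begin{proof}
Take the special unitary group of the standard hermitian form in three
variables for the extension $\mathbb Q(2^{1/4})/\mathbb Q(\sqrt2)$. At the two
real places of $\mathbb Q(\sqrt2)$ it becomes $SL_3(\R)$ and $SU(3)$. A
torsion-free subgroup of finite index in its integral points has the required
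properties.
\end{proof}

\end{document}
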